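\documentclass[10pt]{article}
\usepackage{fullpage,bm,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{trace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{^{\mathsf H}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\fro}[1]{\|#1\|_{\mathsf F}}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cY{\mathcal Y}
\def\va{\bm a}\def\vb{\bm b}\def\ve{\bm e}\def\vg{\bm g}\def\vh{\bm h}
\def\vv{\bm v}\def\vx{\bm x}\def\vy{\bm y}
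\def\mA{\bm A}\def\mB{\bm B}\def\mD{\bm D}\def\mE{\bm E}\def\mH{\bm H}
\def\mI{\bm I}\def\mL{\bm L}\def\mM{\bm M}\def\mN{\bm N}\def\mP{\bm P}
\def\mQ{\bm Q}\def\mR{\bm R}\def\mS{\bm S}\def\mU{\bm U}\def\mV{\bm V}
\def\mW{\bm W}\def\mX{\bm X}\def\mY{\bm Y}\def\mZ{\bm Z}
\def\bDelta{\bm\Delta}\def\bSigma{\bm\Sigma}\def\bXi{\bm\Xi}
\def\bPhi{\bm\Phi}\def\bPsi{\bm\Psi}

\begin{document}
\title{Blind Super-Resolution via Projected Gradient Descent:\\ A Short Proof of Linear Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a subspace model for the point spread functions, blind super-resolution amounts to recovering a low rank vectorized Hankel matrix. Mao and Chen proved that projected gradient descent, started from a spectral estimate, recovers this matrix at a linear rate. We give a short proof of their theorem whose only cited ingredient is the matrix Bernstein inequality. The whole objective is treated as the squared norm of one quadratic residual, and one deterministic error bound controls both the initialization and the iterations. The argument also saves a logarithmic factor in the number of samples, and allows a step size for which $\cO(\kappa\log(1/\epsilon))$ iterations suffice, $\kappa$ being the condition number.
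\end{abstract}

\section{Introduction}
In blind super-resolution one has to locate point sources from low-frequency samples without knowing the point spread functions (PSFs) that blur them. The question comes up in microscopy, seismology and communications. If the PSFs lie in a known subspace of small dimension, the samples depend linearly on a structured matrix. This matrix can be recovered by atomic norm minimization \cite{chi,yang}, or by minimizing the nuclear norm of its vectorized Hankel lift \cite{vhl}.

Convex programs of this kind are expensive. Building on \cite{cai}, Mao and Chen \cite{mao} introduced a factorized method, projected gradient descent via vectorized Hankel lift (PGD--VHL), and proved that it converges linearly. The purpose of this paper is to prove their theorem more simply.

\subsection{Comparisons with Related Work and Main Contributions}
The closest work is \cite{mao}, whose proof is the only one of this theorem that we know. Like \cite{tu,zheng,cai}, it verifies a regularity condition. The gradient is split into three parts, and each part receives a curvature bound and a smoothness bound. The curvature bounds are joined by cancelling a cross term, and the smoothness of the data term is derived measurement by measurement from the incoherence of the iterates. The proof also imports two lemmas from \cite{vhl} and one from \cite{tu}.

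Other algorithms for the same model are analyzed in \cite{zhu,li}. The first paper treats iterative hard thresholding. In the second, Li, Cui and Zhang drop the projection and the balancing penalty, and show that incoherence of the iterates is then unnecessary. They combine a Polyak--\L ojasiewicz inequality with smoothness and gradient perturbation estimates. Since the iterations are different, these results do not contain the theorem of \cite{mao}.

Our contribution is a proof in which the gradient is never split. We write the objective, with both penalties, as $\frac12\|\cF\|^2$ for a quadratic map $\cF$. The derivative of $\cF$ is then linear in the base point, and the Taylor remainder is given by the same bilinear map. One bound on this map and one lower bound on $\|\cF\|$ replace the six estimates above. The lower bound comes from the inequality that handles the initialization, so no separate curvature analysis is left. In the probabilistic part, the weighted norm lemma of \cite{vhl} is replaced by the observation that a Hankel matrix displays all of its data in its first column and last row.

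The general tools are not ours. Gradient descent on $\frac12\|\cF\|^2$ is the nonlinear Landweber iteration, and the last step in Section~\ref{sec:step} is the tangential cone argument of Hanke, Neubauer and Scherzer \cite{hanke}. That a stability estimate makes this iteration converge linearly was shown by de~Hoop, Qiu and Scherzer \cite{dehoop}. Related uses of quadratic structure in low rank recovery appear in \cite{ge,chari}. Lemma~\ref{lem:error} is known in substance: it joins a variant of \cite[Lemma 5.4]{tu} to the usual reduction of rectangular problems to semidefinite ones \cite{tu,zheng,ge}. The two estimates in Lemma~\ref{lem:random} are versions of \cite[Lemma 6.3]{mao} and \cite[Corollary III.9]{vhl}. We prove everything we need from these sources.

\subsection{Organization and Notation}
Sections~\ref{sec:problem} and~\ref{sec:alg} recall the model and the algorithm. Section~\ref{sec:main} states the theorem, Section~\ref{sec:proof} proves it, and Section~\ref{sec:end} concludes.

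We keep the notation of \cite{mao}. Indices start at zero, $\|\cdot\|$ is the Euclidean or operator norm, $\fro{\cdot}$ is the Frobenius norm, and $\langle\mA,\mA'\rangle=\trace(\mA\h\mA')$. Fix positive integers with $n_1+n_2=n+1$. For $0\le i<n$, let $\mH_i=\sum_{j+k=i}\ve_j\ve_k\tp$ be the $n_1\times n_2$ indicator matrix of the $i$-th antidiagonal, and let $w_i$ be the length of that antidiagonal. Note that $\|\mH_i\|=1$. For $\vv\in\C^s$ and $\mX=[\vx_0,\dots,\vx_{n-1}]\in\C^{s\times n}$, put
\[
\cH(\mX)=\sum_i\mH_i\otimes\vx_i,\qquad
\cG_i(\vv)=w_i^{-1/2}\,\mH_i\otimes\vv,\qquad
\cG(\mX)=\sum_i\cG_i(\vx_i).
\]
Thus the vectorized Hankel lift $\cH(\mX)\in\C^{sn_1\times n_2}$ has $(j,k)$-th block $\vx_{j+k}$. We have $\cG^*\cG=\cI$, so $\cG\cG^*$ is an orthogonal projection. Also $\cH(\mX)=\cG(\mX\mD)$, where $\mD=\diag(\sqrt{w_0},\dots,\sqrt{w_{n-1}})$.

\section{Problem formulation}\label{sec:problem}
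Consider $r$ sources with locations $\tau_k\in[0,1)$ and amplitudes $d_k\in\C$. The sampled spectrum of the $k$-th PSF is $\vg_k=\mB\vh_k$, where $\mB\in\C^{n\times s}$ is known, $s<n$, and $\vh_k$ is unknown. The data are
\[
\vy[j]=\sum_{k=1}^r d_ke^{-2\pi\imath\tau_kj}\vg_k[j],\qquad 0\le j<n.
\]
Let $\vb_j$ be the $j$-th column of $\mB\h$ and let $\va_\tau=(e^{-2\pi\imath\tau j})_{0\le j<n}$. Then
\[
\vy=\cA(\mX^\natural),\qquad\text{where}\quad
\mX^\natural=\sum_{k=1}^r d_k\vh_k\va_{\tau_k}\tp\quad\text{and}\quad\cA(\mX)[j]=\vb_j\h\vx_j .
\]
The operator $\cA^*\cA$ multiplies the $j$-th column of its argument by $\vb_j\vb_j\h$. As in \cite{mao}, the lift $\mZ^\natural=\cH(\mX^\natural)$ has rank $r$. Write its compact singular value decomposition as $\mU\bSigma\mV\h$, its singular values as $\sigma_1\ge\dots\ge\sigma_r>0$, and put $\kappa=\sigma_1/\sigma_r$.

\begin{assumption}\label{as:1}
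Let $\mU_0,\dots,\mU_{n_1-1}\in\C^{s\times r}$ be the consecutive row blocks of $\mU$. For all $j$ and $k$,
\[
\fro{\mU_j}^2\le\frac{\mu_1r}{n}\qquad\text{and}\qquad\|\ve_k\tp\mV\|^2\le\frac{\mu_1r}{n}.
\]
\end{assumption}

The matrix $\mZ^\natural$ is sought in the form $\mL\mR\h$ with $\mL\in\C^{sn_1\times r}$ and $\mR\in\C^{n_2\times r}$. Set
\[
\mM=\begin{bmatrix}\mL\\ \mR\end{bmatrix},\qquad
\mM^\natural=\begin{bmatrix}\mU\bSigma^{1/2}\\ \mV\bSigma^{1/2}\end{bmatrix},\qquad
\mS=\begin{bmatrix}\mI_{sn_1}&\\&-\mI_{n_2}\end{bmatrix},
\]
so that $\mM\h\mS\mM=\mL\h\mL-\mR\h\mR$. We call $\mN=\mM^\natural\mQ$ a \emph{solution} when $\mQ$ is unitary, and write $\dist(\mM,\mM^\natural)$ for the Frobenius distance from $\mM$ to the set of solutions. Every solution satisfies
\begin{equation}\label{eq:N}
\mN\h\mS\mN=\bm0,\qquad 2\sigma_r\mI\preceq\mN\h\mN\preceq2\sigma_1\mI .
\end{equation}
The problem posed in \cite{mao} is to minimize
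\[
f(\mM)=\frac12\|\mD\vy-\cA\cG^*(\mL\mR\h)\|^2+\frac12\fro{(\cI-\cG\cG^*)(\mL\mR\h)}^2+\frac1{16}\fro{\mM\h\mS\mM}^2
\]
over the closed convex set
\[
\cM=\Big\{\mM:\ \fro{\mL_j}^2\le\frac{\mu r\sigma}{n}\ \text{ and }\ \|\ve_k\tp\mR\|^2\le\frac{\mu r\sigma}{n}\ \text{ for all }j,k\Big\}.
\]
Here $\mL_j$ is the $j$-th block of $s$ rows of $\mL$, and $\mu,\sigma$ are parameters. Since $\mD\vy=\cA\cG^*(\mZ^\natural)$ and $\cG\cG^*(\mZ^\natural)=\mZ^\natural$, the first two terms of $f$ add up to $\frac12\langle\mW,\cK(\mW)\rangle$, where
\begin{equation}\label{eq:WK}
\mW=\mL\mR\h-\mZ^\natural,\qquad \cK=\cG\cA^*\cA\cG^*+(\cI-\cG\cG^*)\succeq0 .
\end{equation}

\section{Algorithm: projected gradient descent}\label{sec:alg}
Algorithm~\ref{alg} is the method of \cite{mao}, unchanged. In it, $\cP_r$ truncates the singular value decomposition to rank $r$, and $\cP_{\cM}$ is the Euclidean projection onto $\cM$. The search direction is
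\[
\nabla f(\mM)=\begin{bmatrix}\cK(\mW)\mR\\ \cK(\mW)\h\mL\end{bmatrix}+\frac14\mS\mM\mM\h\mS\mM ,
\]
which is the gradient of $f$ for the real inner product $\Re\langle\cdot,\cdot\rangle$. It can be computed from the data because $\cK(\mZ^\natural)=\cG\cA^*(\mD\vy)$.

\begin{algorithm}[h]
\caption{PGD--VHL \cite{mao}}\label{alg}
\begin{algorithmic}
\State $\widehat{\mZ}_0=\widehat{\mU}_0\widehat{\bSigma}_0\widehat{\mV}_0\h=\cP_r(\cH\cA^*(\vy))$
\State Stack $\widehat{\mU}_0\widehat{\bSigma}_0^{1/2}$ over $\widehat{\mV}_0\widehat{\bSigma}_0^{1/2}$ to form $\widehat{\mM}_0$, and set $\mM_0=\cP_{\cM}(\widehat{\mM}_0)$
\For{$t=0,1,\dots$}
\State $\mM_{t+1}=\cP_{\cM}(\mM_t-\eta\nabla f(\mM_t))$
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Main result}\label{sec:main}
The subspace is random, with the same model as in \cite{mao}.

\begin{assumption}\label{as:2}
The vectors $\vb_0,\dots,\vb_{n-1}$ are independent and identically distributed, with $\E[\vb_i\vb_i\h]=\mI_s$ and $\max_\ell|\vb_i[\ell]|^2\le\mu_0$.
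\end{assumption}

\begin{theorem}\label{thm}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $0<\varepsilon\le1/3$. Run Algorithm~\ref{alg} with $\mu\ge\mu_1$, $\sigma=\|\widehat{\bSigma}_0\|/(1-\varepsilon)$ and $0\le\eta\le1/(18\sigma_1)$. If
\begin{equation}\label{eq:n}
n\ge25600\,\varepsilon^{-2}\mu_0^2\mu_1s^2r^2\kappa^2\log(sn),
\end{equation}
then with probability at least $1-4(sn)^{-1}$,
\[
\dist^2(\mM_t,\mM^\natural)\le\Big(1-\frac{\eta\sigma_r}{25}\Big)^t\,\frac{\varepsilon^2\sigma_r}{50\mu_0s}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
Theorem 4.1 of \cite{mao} has the same assumptions and the same $\mu,\sigma,\varepsilon$. It requires
\[
\eta\le\frac{\sigma_r}{9000(\mu_0\mu sr\sigma_1)^2}\qquad\text{and}\qquad n\ge c_0\varepsilon^{-2}\mu_0^2\mu s^2r^2\kappa^2\log^2(sn),
\]
and gives the bound $(1-\eta\sigma_r/72)^t\varepsilon^2\sigma_r/(\mu_0s)$ with probability at least $1-c_1(sn)^{-c_2}$, for absolute constants $c_0,c_1,c_2$. Now $\mu_0\ge\E|\vb_0[0]|^2=1$, and $\mu_1\ge1$ because $r=\fro{\mV}^2\le n_2\mu_1r/n$. Hence that step size is below $1/(18\sigma_1)$. As $\log(sn)>1/2$, Theorem~\ref{thm} contains the full statement of \cite{mao}, with $c_0=51200$, $c_1=4$ and $c_2=1$.
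\end{remark}

\begin{remark}
With $\eta=1/(18\sigma_1)$, the bound shrinks by a factor $\epsilon$ in $\cO(\kappa\log(1/\epsilon))$ iterations, against $\cO((\mu_0\mu sr\kappa)^2\log(1/\epsilon))$ in \cite{mao}. Li, Cui and Zhang \cite{li} suggested, on numerical evidence, that the latter count might not be sharp. They obtained the former for unregularized gradient descent, with $\kappa^3\log^2(sn)$ in the sample size where \eqref{eq:n} has $\kappa^2\log(sn)$.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}
Put $\nu=\mu_0s\ge1$. Then $\|\cA\|^2=\max_i\|\vb_i\|^2\le\nu$, so \eqref{eq:WK} gives $0\preceq\cK\preceq\nu\cI$. Let $\cP_T$ be the orthogonal projection onto the tangent space
\[
T=\{\mU\mA+\mA'\mV\h:\ \mA\in\C^{r\times n_2},\ \mA'\in\C^{sn_1\times r}\}.
\]
We use three lemmas, proved in Sections~\ref{sec:random}--\ref{sec:step}. Only the first involves probability or the Hankel structure.

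\begin{lemma}\label{lem:random}
Let $0<\delta\le1$. With probability at least $1-4(sn)^2\exp\big(-\frac{3n\delta^2}{16\nu\mu_1r}\big)$,
\begin{equation}\label{eq:event}
\|\cH\cA^*(\vy)-\mZ^\natural\|\le\delta\sigma_1\qquad\text{and}\qquad\|\cP_T(\cK-\cI)\cP_T\|\le\delta .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:error}
Every $\mM$ satisfies $\ \sqrt{\sigma_r}\,\dist(\mM,\mM^\natural)\le2\fro{\mL\mR\h-\mZ^\natural}+\fro{\mM\h\mS\mM}$.
\end{lemma}

\begin{lemma}\label{lem:step}
Suppose that $\|\cP_T(\cK-\cI)\cP_T\|\le1/2$ and $0\le\eta\le1/(18\sigma_1)$. If $\dist^2(\mM,\mM^\natural)\le\sigma_r/(400\nu)$, then
\[
\dist^2(\mM-\eta\nabla f(\mM),\mM^\natural)\le(1-\eta\sigma_r/25)\dist^2(\mM,\mM^\natural).
\]
\end{lemma}

To deduce the theorem, take $\delta=\varepsilon/(40\kappa\sqrt{\nu r})$. By \eqref{eq:n}, the exponential in Lemma~\ref{lem:random} is at most $(sn)^{-3}$, so \eqref{eq:event} holds with the stated probability. We work on this event.

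First, $\|\widehat{\bSigma}_0\|=\|\cH\cA^*(\vy)\|\ge(1-\varepsilon)\sigma_1$, so $\sigma\ge\sigma_1$. By Assumption~\ref{as:1}, the convex set $\cM$ therefore contains every solution, and $\cP_{\cM}$ cannot increase $\dist(\cdot,\mM^\natural)$.

Next, $\widehat{\mZ}_0$ is at least as close to $\cH\cA^*(\vy)$ in operator norm as $\mZ^\natural$ is. So $\widehat{\mZ}_0-\mZ^\natural$ has norm at most $2\delta\sigma_1$ and rank at most $2r$. Since $\widehat{\mM}_0\h\mS\widehat{\mM}_0=\bm0$, Lemma~\ref{lem:error} gives
\[
\dist^2(\mM_0,\mM^\natural)\le\dist^2(\widehat{\mM}_0,\mM^\natural)\le\frac{4\cdot2r(2\delta\sigma_1)^2}{\sigma_r}=\frac{\varepsilon^2\sigma_r}{50\nu}\le\frac{\sigma_r}{400\nu}.
\]
The theorem now follows from Lemma~\ref{lem:step} by induction on $t$. \qed

\subsection{Proof of Lemma~\ref{lem:random}}\label{sec:random}
Let $\theta=\mu_1r/n$. The matrices $\bXi_i=\vb_i\vb_i\h-\mI$ are independent and centered, with
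\[
\|\bXi_i\|\le\nu,\qquad\E\,\bXi_i^2=\E\big[\|\vb_i\|^2\vb_i\vb_i\h\big]-\mI\preceq\nu\mI .
\]
We apply the Bernstein inequality (Lemma~\ref{lem:bern}) to two sums, both times with $\rho=2\nu\theta$.

\paragraph{The first estimate.}
Let $\vx_i$ be the columns of $\mX^\natural$. Then
\[
\sigma_1^{-1}\big(\cH\cA^*(\vy)-\mZ^\natural\big)=\sum_i\mY_i,\qquad\mY_i=\sigma_1^{-1}\mH_i\otimes(\bXi_i\vx_i).
\]
Each $\vx_i$ is a block $\mU_j\bSigma\mV\h\ve_k$ of $\mZ^\natural$, so $\|\vx_i\|\le\theta\sigma_1$. Moreover, each $\vx_i$ occurs in the first column or in the last block row of $\mZ^\natural$, so
\[
\sum_i\|\vx_i\|^2\le\|\mU\bSigma\mV\h\ve_0\|^2+\fro{\mU_{n_1-1}\bSigma\mV\h}^2\le2\theta\sigma_1^2 .
\]
As $\|\mY_i\|=\|\bXi_i\vx_i\|/\sigma_1$, we obtain $\|\mY_i\|\le\rho$ and $\sum_i\E\|\mY_i\|^2\le\rho$. The last sum dominates both variances in Lemma~\ref{lem:bern}.

\paragraph{The second estimate.}
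With $\cC_i=\cP_T\cG_i$ we have
\[
\cP_T(\cK-\cI)\cP_T=\cP_T\cG(\cA^*\cA-\cI)\cG^*\cP_T=\sum_i\cY_i,\qquad\cY_i=\cC_i\bXi_i\cC_i^* .
\]
The two terms of $\cP_T(\mZ)=\mU\mU\h\mZ+(\mI-\mU\mU\h)\mZ\mV\mV\h$ are orthogonal, and an antidiagonal meets each row and each column at most once. Hence, for $\vv\in\C^s$,
\[
\fro{\cC_i(\vv)}^2\le\fro{\mU\h\cG_i(\vv)}^2+\fro{\cG_i(\vv)\mV}^2
=\frac1{w_i}\sum_{j+k=i}\Big(\|\mU_j\h\vv\|^2+\|\vv\|^2\|\ve_k\tp\mV\|^2\Big)\le2\theta\|\vv\|^2 .
\]
The self-adjoint operators $\cY_i$ therefore satisfy $\|\cY_i\|\le\rho$ and
\[
\sum_i\E\,\cY_i^2\preceq2\theta\sum_i\cC_i\,(\E\,\bXi_i^2)\,\cC_i^*\preceq\rho\,\cP_T\cG\cG^*\cP_T\preceq\rho\,\cI .
\]

The dimension factors in the two applications are $sn_1+n_2$ and $2sn_1n_2$. Their sum is at most $4(sn)^2$, and a union bound finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:error}}\label{sec:error}
By the polar decomposition of $(\mM^\natural)\h\mM$, there is a solution $\mN$ for which $\mN\h\mM$ is Hermitian and positive semidefinite. Put
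\[
\bDelta=\mM-\mN,\qquad\mP=\mM+\mN,\qquad\mE=\mM\mM\h-\mN\mN\h=\tfrac12(\mP\bDelta\h+\bDelta\mP\h).
\]
Then $\mP\h\bDelta=\mM\h\mM-\mN\h\mN$ is Hermitian, and $\mP\h\mP\succeq\mN\h\mN\succeq2\sigma_r\mI$. Hence
\[
\fro{\mE}^2=\tfrac12\fro{\mP\bDelta\h}^2+\tfrac12\trace\big((\mP\h\bDelta)^2\big)\ge\sigma_r\fro{\bDelta}^2\ge\sigma_r\dist^2(\mM,\mM^\natural).
\]
The off-diagonal blocks of $\mE$ are $\mW=\mL\mR\h-\mZ^\natural$ and $\mW\h$, and passing to $\mS\mE\mS$ only reverses their signs. Using $\mN\h\mS\mN=\bm0$, we get
\[
\fro{\mE}^2-4\fro{\mW}^2=\langle\mE,\mS\mE\mS\rangle=\fro{\mM\h\mS\mM}^2-2\fro{\mN\h\mS\mM}^2\le\fro{\mM\h\mS\mM}^2 .
\]
Combine the last two displays and take square roots. \qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}
Write $\mM=\mN+\bDelta$ with $\mN$ a nearest solution, and let $d=\fro{\bDelta}$, so that $\sqrt\nu\,d\le\sqrt{\sigma_r}/20$. Besides $0\preceq\cK\preceq\nu\cI$, we know that
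\begin{equation}\label{eq:T}
\tfrac12\fro{\bPhi}^2\le\fro{\cK^{1/2}(\bPhi)}^2\le\tfrac32\fro{\bPhi}^2\qquad\text{for }\bPhi\in T .
\end{equation}
Regard matrices, and pairs of matrices, as real Euclidean vectors under $\Re\langle\cdot,\cdot\rangle$. Define the residual
\[
\cF(\mM)=\Big(\cK^{1/2}(\mL\mR\h-\mZ^\natural),\ \tfrac1{\sqrt8}\,\mM\h\mS\mM\Big).
\]
Its derivative at $\mM$, in a direction $\mM_*$ with blocks $\mL_*$ and $\mR_*$, is
\[
\cJ_{\mM}(\mM_*)=\Big(\cK^{1/2}(\mL\mR_*\h+\mL_*\mR\h),\ \tfrac1{\sqrt8}\,(\mM\h\mS\mM_*+\mM_*\h\mS\mM)\Big),
\]
which is real bilinear in $(\mM,\mM_*)$. By \eqref{eq:WK}, $f=\frac12\|\cF\|^2$, so $\nabla f(\mM)=\cJ_{\mM}^*\cF(\mM)$.

\paragraph{Bounding the derivative.}
We have $\fro{\mL\mR_*\h+\mL_*\mR\h}^2\le2\|\mM\|^2\fro{\mM_*}^2$, and the second component of $\cJ_{\mM}(\mM_*)$ has squared norm at most $\frac12\|\mM\|^2\fro{\mM_*}^2$. These bounds hold at any base point. At $\bDelta$ we combine them with $\cK\preceq\nu\cI$. At $\mN$ the argument of $\cK^{1/2}$ lies in $T$, so we can use \eqref{eq:T}. This gives
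\begin{equation}\label{eq:J}
\|\cJ_{\bDelta}\|^2\le(2\nu+\tfrac12)d^2\le\frac{\sigma_r}{100},\qquad
\|\cJ_{\mN}\|^2\le(3+\tfrac12)\|\mN\|^2\le7\sigma_1,\qquad
\|\cJ_{\mM}\|=\|\cJ_{\mN}+\cJ_{\bDelta}\|\le3\sqrt{\sigma_1}.
\end{equation}

\paragraph{Bounding the residual.}
Let $\bDelta_{\mL},\bDelta_{\mR}$ be the blocks of $\bDelta$, and put $\bPsi=\bDelta_{\mL}\bDelta_{\mR}\h$. Then $\fro{\bPsi}\le d^2/2$, and expanding $\mL\mR\h$ shows that $\mW-\bPsi\in T$. By \eqref{eq:T},
\[
\fro{\mW}\le\sqrt2\,\fro{\cK^{1/2}(\mW-\bPsi)}+\fro{\bPsi}\le\sqrt2\,\fro{\cK^{1/2}(\mW)}+\tfrac12(\sqrt{2\nu}+1)d^2 .
\]
Insert this in Lemma~\ref{lem:error}. Since $(\sqrt{2\nu}+1)d\le\frac52\sqrt\nu\,d\le\frac18\sqrt{\sigma_r}$, we find
\[
\tfrac78\sqrt{\sigma_r}\,d\le\sqrt8\,\fro{\cK^{1/2}(\mW)}+\fro{\mM\h\mS\mM}\le4\|\cF(\mM)\|,
\]
the last step by Cauchy--Schwarz. In particular,
\begin{equation}\label{eq:F}
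\sqrt{\sigma_r}\,d\le5\|\cF(\mM)\| .
\end{equation}

\paragraph{The gradient step.}
As $\cF$ is quadratic, its Taylor expansion at $\mM$ is exact:
\[
\bm0=\cF(\mN)=\cF(\mM)-\cJ_{\mM}(\bDelta)+\tfrac12\cJ_{\bDelta}(\bDelta).
\]
By \eqref{eq:J} and \eqref{eq:F}, the last term has norm at most $\sqrt{\sigma_r}\,d/20\le\frac14\|\cF(\mM)\|$. Therefore
\[
\Re\langle\nabla f(\mM),\bDelta\rangle=\Re\langle\cF(\mM),\cJ_{\mM}(\bDelta)\rangle\ge\tfrac34\|\cF(\mM)\|^2 ,
\]
while $\fro{\nabla f(\mM)}^2\le9\sigma_1\|\cF(\mM)\|^2$ by \eqref{eq:J}. Using $9\eta\sigma_1\le\frac12$ and then \eqref{eq:F}, we conclude that
\[
\fro{\mM-\eta\nabla f(\mM)-\mN}^2\le d^2-\eta\big(\tfrac32-9\eta\sigma_1\big)\|\cF(\mM)\|^2\le\Big(1-\frac{\eta\sigma_r}{25}\Big)d^2 .
\]
Since $\mN$ is a solution, the lemma follows. \qed

\subsection{Auxiliary Lemma}
The following is the rectangular matrix Bernstein inequality, with one number bounding both the summands and the variance.

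\begin{lemma}[{\cite[Theorem 1.6]{tropp}}]\label{lem:bern}
Let $\mY_i$ be finitely many independent, centered, complex $m_1\times m_2$ random matrices. Suppose that $\|\mY_i\|\le\rho$ almost surely, $\|\sum_i\E\,\mY_i\mY_i\h\|\le\rho$ and $\|\sum_i\E\,\mY_i\h\mY_i\|\le\rho$. Then, for $0<\delta\le1$,
\[
\mathbb P\Big(\Big\|\sum_i\mY_i\Big\|\ge\delta\Big)\le(m_1+m_2)\exp\Big(\frac{-\delta^2/2}{\rho+\rho\delta/3}\Big)\le(m_1+m_2)\exp\Big(-\frac{3\delta^2}{8\rho}\Big).
\]
\end{lemma}

\section{Conclusion}\label{sec:end}
We have derived the theorem of Mao and Chen from the matrix Bernstein inequality, one error bound and the Taylor expansion of a quadratic map. The projection enters only because it does not increase the error, so the same proof covers Algorithm~\ref{alg} with $\cP_{\cM}$ removed. The sample size remains quadratic in $s$ and $r$. The experiments in \cite{mao} point to linear dependence, which this argument does not reach.

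\end{document}
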